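# Adiabatic elimination of strongly coupled ensembles of emitters in cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble of $N$ two-level emitters with coherent and dissipative dipole couplings can mediate the interaction of a single emitter with a cavity. The effective master equation known for this setting [D. Hagenmüller, S. Schütz, G. Pupillo, and J. Schachenmayer, arXiv:1912.12703] requires weak coupling to the ensemble. We remove this restriction. We derive a renormalized Jaynes-Cummings equation of Lindblad form that allows strong dipole coupling, strong collective cavity coupling, several excitations, and a coherent drive. We prove a trace-norm error bound with explicit constants independent of $N$. The proof rests on a blockade gap that holds in every excitation sector. We show that the effective single-emitter coupling can approach the full collective coupling, and that the usual eigenvalue criterion for the elimination is insufficient.

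---

Schütz *et al.* [1] proposed to enhance the cavity coupling of a single emitter ($A$) through a nearby ensemble ($B$). Hagenmüller *et al.* [2] derived the corresponding master equation for $A$ and the cavity by extending the method of Ref. [3] to dissipative couplings. Their derivation is of second order in the couplings to $B$ and keeps at most one excitation in $B$. Its conditions of validity are argued from a linear classical model. It therefore excludes the regime in which $A$ or the cavity hybridizes appreciably with the ensemble, and it does not control the multi-excitation states that produce photon non-linearities.

General elimination schemes reach higher orders [4, 5], although complete positivity can then be lost [6]. Rigorous limit theorems and error bounds are also available [7–10]. They start from a strong generator with a given slow subspace and gap, and treat the remainder as a perturbation. For a strongly coupled spin ensemble, that subspace and that gap are the unknowns. Some ingredients of an answer are known. The normalization that accounts for population in eliminated levels appears in effective Hamiltonians [11]. The coupling of one emitter to the polaritons of an ensemble follows from linear embedding [12]. Dipole blockade has been studied in atomic arrays [13]. To our knowledge, no previous work controls the dissipative multi-excitation dynamics of the present model at strong coupling.

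Here we prove that this dynamics is of Jaynes-Cummings type, with the parameters of Ref. [2] renormalized by an explicit triangular matrix. The small parameters are the saturation of *individual* emitters by the dressed photon and the ratio of the effective rates to a blockade energy. The total weight of the excitations on $B$ need not be small. The ensemble may be disordered and may have arbitrarily subradiant modes, and its coupling matrix need not be diagonalizable.

Section I specifies the model and the assumption on $B$. Section II A carries out the elimination and ends with the main result, Eq. (25). Section II B recovers the equation of Ref. [2] with an error bound. Section III discusses achievable couplings, large ensembles, and the eigenvalue criterion, and Sec. IV concludes.

## I. Model

We set $\hbar=1$ and use a frame rotating at a frequency $\omega_0$, to be chosen near the dressed resonances. The detunings from $\omega_0$ are $\Delta_c$, $\Delta_A$ and $\Delta_B$. We collect the lowering operators in a column $b=(a,\sigma_A,\sigma_1,\dots,\sigma_N)^{\rm T}$. With a cavity drive $f(t)$, the master equation is

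$$
\partial_t\rho=\mathcal L\rho=-i(\hat K\rho-\rho\hat K^\dagger)+2\sum_\nu L_\nu\rho L_\nu^\dagger, \tag{1}
$$

where $\hat K=b^\dagger\mathbf Kb+fa^\dagger+f^*a$ and $L=\boldsymbol\Gamma^{1/2}b$, with

$$
\mathbf K=\begin{pmatrix}\mathbf K_S&\mathbf W^{\rm T}\\ \mathbf W&\mathbf M\end{pmatrix},\qquad
\mathbf K_S=\begin{pmatrix}\Delta_c-i\kappa&g_A\\ g_A&\Delta_A-i\gamma_A\end{pmatrix},\qquad
\boldsymbol\Gamma=\tfrac i2(\mathbf K-\mathbf K^\dagger)\ge0. \tag{2}
$$

The columns of $\mathbf W=(\vec G,\vec V)$ contain the cavity couplings $g_j$ and the dipole couplings $V_j=\Omega_{jA}-i\gamma_{jA}$. The matrix $\mathbf M$ has off-diagonal entries $\Omega_{jl}-i\gamma_{jl}$ and diagonal entries $\Delta_B-i\gamma_B$, which may depend on $j$. We write $\boldsymbol\Gamma_B$ for the $B$ block of $\boldsymbol\Gamma$. The drive is continuously differentiable, with $|f|\le f_0$.

The model of Ref. [2] is the case $f=0$, $\omega_0=\omega_A$. The effective parameters found there are the entries of

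$$
\mathbf K^{\rm eff}=\mathbf K_S-\mathbf W^{\rm T}\mathbf M^{-1}\mathbf W
=\begin{pmatrix}\Delta_c^{\rm eff}-i\kappa^{\rm eff}&g_A^{\rm eff}-i\mu\\ g_A^{\rm eff}-i\mu&\Delta_A^{\rm eff}-i\gamma_A^{\rm eff}\end{pmatrix}. \tag{3}
$$

We assume that zero lies outside the numerical range of $\mathbf M$. Equivalently, for some angle $\theta$,

$$
\mathbf D\equiv\tfrac12\big(e^{i\theta}\mathbf M+e^{-i\theta}\mathbf M^\dagger\big)\ge\delta>0. \tag{4}
$$

Section III C shows why a condition on the eigenvalues is not enough. We also define

$$
\bar\Delta=\max_jD_{jj}\ge\delta,\qquad
\chi=\|\mathbf D^{-1/2}\mathbf M\mathbf D^{-1/2}\|\ge1,\qquad
q=\|\mathbf D^{-1/2}\boldsymbol\Gamma_B\mathbf D^{-1/2}\|. \tag{5}
$$

Condition (4) covers both the dispersive and the dissipative regime:

- If $\pm\mathrm{Re}\,\mathbf M\ge\delta$, we may take $\theta=0$ or $\pi$. Then $q\le\|\boldsymbol\Gamma_B\|/\delta$ and $\chi=\sqrt{1+q^2}$.
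- In the same situation, $\theta=\pi/4$ or $3\pi/4$ gives $\chi,q\le\sqrt2$ however large the superradiant rates are, at the cost of a factor $\sqrt2$ in $\delta$.
- If $\boldsymbol\Gamma_B\ge\delta$, we may take $\theta=\pi/2$.

Throughout, $\|\cdot\|$ is the vector or operator norm, and $\|\cdot\|_1$ is the trace norm. For columns of operators we use $\|b\psi\|^2=\sum_\nu\|b_\nu\psi\|^2$ and the corresponding inner product.

## II. Derivation of the renormalized master equation

### A. Elimination at strong coupling

We first define the effective equation and separate $\hat K$ exactly into slow and fast parts (steps 1 and 2). We then show that the fast part almost annihilates a Jaynes-Cummings ladder of dressed states and is gapped on their complement (steps 3 and 4). Finally, we turn these facts into a dynamical bound (steps 5–7). The use of a corrector is familiar from Ref. [7], and the residual estimate for a Fock-space cutoff follows Ref. [14].

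#### 1. Dressed modes and effective parameters

Let $\mathbf X=(\vec y,\vec x)=-\mathbf M^{-1}(\vec G,\vec V)$. Reference [2] requires $\mathbf X$ to be small, whereas we allow any size. Define

$$
Z_c=\frac1{1+\|\vec y\|^2},\qquad w=Z_c\,\vec y^{\,\dagger}\vec x,\qquad
Z_A=\frac1{1+\|\vec x\|^2-Z_c|\vec y^{\,\dagger}\vec x|^2}, \tag{6}
$$

$$
\mathbf T=\begin{pmatrix}\sqrt{Z_c}&-w\sqrt{Z_A}\\0&\sqrt{Z_A}\end{pmatrix},\qquad
\mathbf E=\begin{pmatrix}\mathbf 1\\ \mathbf X\end{pmatrix}\mathbf T=(\vec u,\vec d\,). \tag{7}
$$

The columns $\vec u$ and $\vec d$ are the Gram-Schmidt orthonormalization of $(1,0,\vec y)$ and $(0,1,\vec x)$. Hence $\mathbf E$ is an isometry and $\|\mathbf T\|\le1$. The order matters: the dressed photon $\vec u$ has no amplitude on $A$, while $d_A=\sqrt{Z_A}$.

Let $\iota$ embed $\mathbb C^N$ as the last $N$ coordinates. Since $\mathbf W+\mathbf M\mathbf X=0$,

$$
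\iota^\dagger\mathbf K\mathbf E=0,\qquad
\mathbf E^\dagger\mathbf K\iota=-2i\,\mathbf E^\dagger\boldsymbol\Gamma\iota,\qquad
\mathbf k\equiv\mathbf E^\dagger\mathbf K\mathbf E=\mathbf T^\dagger\mathbf K^{\rm eff}\mathbf T. \tag{8}
$$

The second identity follows from the adjoint of the first and $\mathbf K=\mathbf K^\dagger-2i\boldsymbol\Gamma$. The renormalized parameters are

$$
\begin{aligned}
k_{11}&=Z_cK^{\rm eff}_{11}, &
k_{12}&=\sqrt{Z_cZ_A}\,(K^{\rm eff}_{12}-wK^{\rm eff}_{11}),\\
k_{22}&=Z_A\big(K^{\rm eff}_{22}-2\,\mathrm{Re}(w)K^{\rm eff}_{12}+|w|^2K^{\rm eff}_{11}\big), &
k_{21}&=\sqrt{Z_cZ_A}\,(K^{\rm eff}_{12}-w^*K^{\rm eff}_{11}).
\end{aligned} \tag{9}
$$

Introduce a boson $c$, a two-level lowering operator $\tau$, and the column $z=(c,\tau)^{\rm T}$. The cavity field is represented by $\tilde a=\sqrt{Z_c}\,c-w\sqrt{Z_A}\,\tau$. The equation to be justified is

$$
\partial_t\varrho=-i(\hat k\varrho-\varrho\hat k^\dagger)+2\sum_\nu\ell_\nu\varrho\ell_\nu^\dagger,\qquad
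\hat k=z^\dagger\mathbf kz+f\tilde a^\dagger+f^*\tilde a,\qquad
\ell=\boldsymbol\Gamma^{1/2}\mathbf Ez. \tag{10}
$$

It has Lindblad form for all parameters, because $\frac i2(\mathbf k-\mathbf k^\dagger)=\mathbf E^\dagger\boldsymbol\Gamma\mathbf E\ge0$. We call the eigenvalues of this decay matrix $\gamma_-\le\gamma_+$, and note that $\gamma_+\le\|\mathbf k\|$.

Fix $n\ge1$. Let $\mathcal H_n$ and $\mathcal K_n$ be the spaces with at most $n$ excitations in the full and effective models. We solve Eq. (10) on $\mathcal K_n$, with $\hat k$ projected onto that space. Without a drive this restriction is exact. The full equation (1) is never truncated.

#### 2. Decomposition of the master equation

Define the columns $p=\mathbf T^{-1}(a,\sigma_A)^{\rm T}$ and $\beta$, with $\beta_j=\sigma_j-y_ja-x_j\sigma_A$. Then

$$
b=\mathbf Ep+\iota\beta. \tag{11}
$$

Inserting this into $\langle b\phi,\mathbf Kb\psi\rangle$ and using Eq. (8) gives the exact identity

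$$
\langle\phi,\hat K\psi\rangle=\langle\beta\phi,\mathbf M\beta\psi\rangle+\Sigma(\phi,\psi)
-2i\langle\boldsymbol\Gamma^{1/2}\mathbf Ep\phi,\boldsymbol\Gamma^{1/2}\iota\beta\psi\rangle. \tag{12}
$$

Here $\Sigma(\phi,\psi)=\langle p\phi,\mathbf kp\psi\rangle+f\langle a\phi,\psi\rangle+f^*\langle\phi,a\psi\rangle$ is the slow part. We measure the fast part with the seminorm $\|\psi\|_*=\|\mathbf D^{1/2}\beta\psi\|$.

#### 3. Dressed states and saturation

We represent the spins as hard-core bosons. The physical Hilbert space $\mathcal H$ is then the subspace of a bosonic Fock space with at most one particle per emitter. Let $\Pi$ project onto it. The bosonic annihilators preserve $\mathcal H$ and coincide there with the $b_\nu$, so we use the same symbols for both.

With $\hat u=\vec u^{\,\dagger}b$ and $\hat d=\vec d^{\,\dagger}b$, define on $\mathcal K_n$

$$
U|m,s\rangle=\frac{(\hat u^\dagger)^m(\hat d^\dagger)^s}{\sqrt{m!}}|0\rangle\quad(s=0,1),\qquad J_0=\Pi U.
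$$

The map $U$ is an isometry with $bU=U\mathbf Ez$. The contraction $J_0$ assigns a physical dressed state to each effective state.

In the occupation basis one checks that $a\Pi=\Pi a$, and that $b_j\Pi=(1-n_j)\Pi b_j$ for every emitter, where $n_j$ is its occupation. For $A$ the term containing $n_A$ drops out. Indeed, $b_AU=\sqrt{Z_A}\,U\tau$, and $n_AU\tau=0$ because $u_A=0$. With $e_j=u_jc+d_j\tau$, we obtain

$$
aJ_0=J_0\tilde a,\qquad pJ_0=J_0z,\qquad \sigma_jJ_0=(1-n_j)J_0e_j,\qquad \beta_jJ_0=-n_jJ_0e_j. \tag{13}
$$

The last expression is controlled by the saturation parameter

$$
\eta^2=\sum_{j=1}^N|u_j|^2\big(|u_j|^2+2|d_j|^2\big)\le3Z_c\max_j|y_j|^2. \tag{14}
$$

To see this, note that $e_j^2=u_j^2c^2+2u_jd_jc\tau$, and that $\|c^2v\|^2+2\|c\tau v\|^2\le n(n-1)$ for a unit vector $v\in\mathcal K_n$. The Cauchy-Schwarz inequality gives

$$
\sum_j\|e_j^2v\|^2\le n(n-1)\eta^2.
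$$

We draw two consequences. First, $1-\Pi\le\frac12\sum b_j^{\dagger2}b_j^2$, where the sum runs over all emitters. The term of $A$ vanishes on the range of $U$, since $\tau^2=0$. Hence $\|(1-\Pi)Uv\|^2\le\frac12\sum_j\|e_j^2v\|^2$.

Second, $J_0e_jv$ has at most $n-1$ excitations. In each occupation configuration, at most $n-1$ components of the column $(n_jJ_0e_jv)_j$ are therefore nonzero. A principal submatrix of $\mathbf D$ of that size has norm at most $(n-1)\bar\Delta$, as its trace shows. Moreover, $\|n_jJ_0e_jv\|=\|\sigma_jJ_0e_jv\|\le\|e_j^2v\|$.

With $S=J_0^\dagger J_0$, these two observations give

$$
0\le1-S\le\tfrac12n(n-1)\eta^2,\qquad \|J_0v\|_*^2\le n(n-1)^2\bar\Delta\eta^2. \tag{15}
$$

#### 4. Blockade gap

We now show that every other physical state is fast. Let $\psi\in\mathcal H_n$ be orthogonal to the range of $J_0$. Since $\Pi\psi=\psi$, this means $U^\dagger\psi=0$.

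Let $n_d=\hat d^\dagger\hat d$, and let $n_\perp$ count the bosons outside the modes $\vec u$ and $\vec d$. These two numbers commute. The range of $U$ consists of the states with $n_\perp=0$ and $n_d\le1$. Thus

$$
\|\psi\|^2\le\langle\psi,n_\perp\psi\rangle+\|1_{n_d\ge2}\,\psi\|^2.
$$

By Eq. (11), the first term equals $\|(1-\mathbf E\mathbf E^\dagger)\iota\beta\psi\|^2\le\|\beta\psi\|^2$.

For the second term, multiply Eq. (11) by $\vec d^{\,\dagger}$. Because $\mathbf T$ is triangular,

$$
\hat d=Z_A^{-1/2}\sigma_A+\beta_d,\qquad \beta_d=\sum_{j=1}^Nd_j^*\beta_j,\qquad \|\beta_d\psi\|^2\le(1-Z_A)\|\beta\psi\|^2.
$$

All annihilators commute, and $\sigma_A^2\psi=0$. Therefore

$$
\hat d^{\,2}\psi=\big(\hat d+Z_A^{-1/2}\sigma_A\big)\beta_d\psi.
$$

Apply $(n_d+1)^{-1/2}$ to both sides. The squared norm of the left side is $\langle\psi,n_d1_{n_d\ge2}\psi\rangle\ge2\|1_{n_d\ge2}\psi\|^2$. On the right, $(n_d+1)^{-1/2}\hat d$ is a contraction, and so is $\sigma_A$ on $\mathcal H$. It follows that

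$$
2\|1_{n_d\ge2}\psi\|^2\le(1+Z_A^{-1/2})^2(1-Z_A)\|\beta\psi\|^2\le\frac{4(1-Z_A)}{Z_A}\|\beta\psi\|^2.
$$

Adding the two contributions yields

$$
\|\beta\psi\|^2\ge\frac{Z_A}{2-Z_A}\,\|\psi\|^2. \tag{16}
$$

This holds for every $N$ and $n$, without any smallness assumption. The two-level character of $A$ alone blocks double excitation of the whole dressed emitter. The associated energy scale is

$$
\Lambda=Z_A\delta.
$$

Equation (11) also gives $\|p\psi\|\le\sqrt n\|\psi\|+\|\beta\psi\|$. Define $[\psi]=\max(\|\psi\|,\|p\psi\|/\sqrt n)$. Using $\delta\|\beta\psi\|^2\le\|\psi\|_*^2$ and $(\sqrt2+1)^2<6$, we find for the same states $\psi$

$$
\|\psi\|\le\sqrt{2/\Lambda}\,\|\psi\|_*,\qquad [\psi]\le\sqrt{6/\Lambda}\,\|\psi\|_*. \tag{17}
$$

#### 5. Correction of the dressed states

The small parameters are

$$
\varepsilon_1=\frac{n(\|\mathbf k\|+2f_0)}{\Lambda},\qquad
\varepsilon_2=(n-1)\,\eta\sqrt{\frac{n\bar\Delta}{\Lambda}},\qquad
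\varepsilon=\varepsilon_1+\chi\varepsilon_2,\qquad
\varepsilon'=\sqrt{\frac{nq\gamma_+}{\Lambda}}. \tag{18}
$$

We assume $\varepsilon+\varepsilon'\le1/12$. In steps 5 and 6 we use units with $\Lambda=1$, and $v,v'$ denote unit vectors in $\mathcal K_n$. Equations (13) and (15) give

$$
[J_0v]\le1,\qquad \|J_0v\|_*\le\varepsilon_2,\qquad \|1-S\|\le\varepsilon^2/2.
$$

Also $\|\hat k\|\le\varepsilon_1$. For $\phi,\psi\in\mathcal H_n$, the three terms of Eq. (12) are bounded in modulus by

$$
\chi\|\phi\|_*\|\psi\|_*,\qquad \varepsilon_1[\phi][\psi],\qquad 2\varepsilon'[\phi]\|\psi\|_*, \tag{19}
$$

respectively.

Let $Q$ project onto the orthogonal complement of the range of $J_0$ within $\mathcal H_n$. For $\psi=Q\psi$, Eqs. (17) and (19) imply

$$
\mathrm{Re}\,e^{i\theta}\langle\psi,\hat K\psi\rangle\ge(1-6\varepsilon_1-2\sqrt6\,\varepsilon')\|\psi\|_*^2\ge\tfrac12\|\psi\|_*^2\ge\tfrac14\|\psi\|^2.
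$$

Hence $Q\hat KQ$ is invertible on the range of $Q$, with inverse of norm at most 4. We set

$$
C=-(Q\hat KQ)^{-1}Q\hat KJ_0,\qquad J=J_0+C,\qquad\text{so that}\quad Q\hat KJ=0. \tag{20}
$$

For $\psi=Q\psi$ we also have

$$
|\langle\psi,\hat KJ_0v\rangle|\le\big(\chi\varepsilon_2+\sqrt6\,\varepsilon_1+2\sqrt6\,\varepsilon'\varepsilon_2\big)\|\psi\|_*\le\sqrt6\,\varepsilon\|\psi\|_*.
$$

Take $\psi=Cv$, for which $\langle\psi,\hat K\psi\rangle=-\langle\psi,\hat KJ_0v\rangle$. The last two inequalities give $\|Cv\|_*\le2\sqrt6\,\varepsilon$. Consequently,

$$
\|C\|\le7\varepsilon,\qquad [Cv]\le12\varepsilon,\qquad \|Jv\|_*\le6\varepsilon,\qquad \|J\|\le\tfrac65,\qquad \|\dot C\|\le10\sqrt n\,|\dot f|. \tag{21}
$$

The bound on $\|J\|$ uses the orthogonality of the ranges of $J_0$ and $C$. The last bound follows from $Q\hat K\dot C=-Q(\dot fa^\dagger+\dot f^*a)J$.

#### 6. Residual of the master equation

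Define $R_0=\hat KJ-J\hat k-i\dot J$ and the column $R=LJ-J\ell$. If $\varrho$ solves Eq. (10), then

$$
(\mathcal L-\partial_t)(J\varrho J^\dagger)=\Big(-iR_0\varrho J^\dagger+2\sum_\nu R_\nu\varrho\ell_\nu^\dagger J^\dagger+\text{h.c.}\Big)+2\sum_\nu R_\nu\varrho R_\nu^\dagger, \tag{22}
$$

where $\nu$ runs over the components of $R$. We split $R_0v$ into three orthogonal parts.

*(i) The part in the range of $Q$.* By Eq. (20) it equals $-(C\hat k+i\dot C)v$. Its norm is at most $7\varepsilon^2+10\sqrt n|\dot f|$.

*(ii) The part in the range of $J_0$.* Since $J_0^\dagger C=0$,

$$
\langle J_0v',R_0v\rangle=\langle J_0v',\hat KJv\rangle-\langle v',S\hat kv\rangle.
$$

The first and third terms of Eq. (12) contribute at most $6\varepsilon^2$ and $12\varepsilon\varepsilon'$. Furthermore, $|\Sigma(J_0v',Cv)|\le12\varepsilon^2$. By Eq. (13),

$$
\Sigma(J_0v',J_0v)=\langle zv',S\mathbf kzv\rangle+f\langle\tilde av',Sv\rangle+f^*\langle v',S\tilde av\rangle.
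$$

This expression and $\langle v',S\hat kv\rangle$ each differ from $\langle v',\hat kv\rangle$ by at most $\varepsilon_1\|1-S\|\le\varepsilon^3/2$. Since $J_0S^{-1/2}$ is an isometry and $\|S^{-1/2}\|\le1.002$, the norm of this part is at most $19\varepsilon^2+13\varepsilon\varepsilon'$.

*(iii) The part with $n+1$ excitations.* It arises only from $fa^\dagger$. Let $v_n$ be the $n$-excitation component of $v$. The norm is at most

$$
|f|\sqrt{n+1}\,(\|v_n\|+7\varepsilon)\le|f|\sqrt{n+1}\,\|v_n\|+5\varepsilon^2,
$$

where we used $f_0\sqrt{n+1}\le\varepsilon_1/\sqrt2$.

Altogether,

$$
\|R_0v\|\le31\varepsilon^2+13\varepsilon\varepsilon'+10\sqrt n\,|\dot f|+|f|\sqrt{n+1}\,\|v_n\|. \tag{23}
$$

For the jump operators, Eqs. (11) and (13) give

$$
R=\boldsymbol\Gamma^{1/2}\mathbf E\,(pC-Cz)+\boldsymbol\Gamma^{1/2}\iota\beta J.
$$

Thus $\|R\|\le\varepsilon(19\sqrt{n\gamma_+}+6\sqrt q)$ by Eq. (21). With $\|\ell\|^2\le n\gamma_+\le\varepsilon$, we obtain

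$$
\|R\|\,\|\ell\|\le19\varepsilon^2+6\varepsilon\varepsilon',\qquad
\|R\|^2\le\varepsilon^2(361\varepsilon+228\varepsilon'+36q)\le(31+36q)\varepsilon^2. \tag{24}
$$

For $\varrho=|v\rangle\langle v|$, the trace norm of the right side of Eq. (22) is at most

$$
2\|J\|\|R_0v\|+4\|J\|\|R\|\|\ell\|+2\|R\|^2.
$$

Let $P_m$ be the probability of $m$ excitations in $\varrho$. Averaging over a pure-state decomposition and using concavity of the square root, we bound the trace norm for any state by

$$
(228+72q)\varepsilon^2+60\varepsilon\varepsilon'+24\sqrt n\,|\dot f|+3|f|\sqrt{(n+1)P_n}.
$$

#### 7. Error of the renormalized master equation

The propagator of Eq. (1) contracts the trace norm, and $J\varrho J^\dagger$ is supported on the finite-dimensional space $\mathcal H_n$. By Duhamel's formula, $\|\rho-J\varrho J^\dagger\|_1$ grows by at most the time integral of the residual. Replacing $J$ by $J_0$ at the initial and final times costs at most $2\|C\|(1+\|J\|)\le31\varepsilon$.

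Without a drive, $C$, $R_0$ and $R$ annihilate the vacuum. The residual bound then acquires a factor $\sqrt{1-P_0}$. The mean excitation number in Eq. (10) decays at least as fast as $e^{-2\gamma_-t}$, so this factor is at most $\sqrt n\,e^{-\gamma_-t}$. Restoring units, we have proved the following.

**Main result.** *Assume Eq. (4) and $\varepsilon+\varepsilon'\le1/12$. Let the states $\rho(t)$ and $\varrho(t)$ solve Eq. (1) and Eq. (10) on $\mathcal K_n$, respectively. Then $\mathcal E(t)=\|\rho(t)-J_0\varrho(t)J_0^\dagger\|_1$ satisfies*

$$
\mathcal E(t)\le\mathcal E(0)+31\varepsilon+rt+\int_0^t\Big(\frac{24\sqrt n\,|\dot f|}{\Lambda}+3|f|\sqrt{(n+1)P_n}\Big)dt', \tag{25}
$$

*with*

$$
r=80\,\Lambda\,\varepsilon\big[(3+q)\varepsilon+\varepsilon'\big]. \tag{26}
$$

*If $f=0$, the integral vanishes and $t$ may be replaced by $t_*=\min(t,\sqrt n/\gamma_-)$. For $\gamma_->0$ the bound is then uniform in time.*

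A normalized dressed initial state has $\mathcal E(0)\le\varepsilon^2/2$. If both systems start in the vacuum, then $\mathcal E(0)=0$ and the drive itself prepares the dressed states. In that case $P_n\le(f_0/\gamma_-)^{2n}/n!$ (Appendix A), so Eq. (25) can be evaluated without solving either master equation.

At fixed $n$, $\chi$ and bounded $q$, the undriven rate $r$ is built from three scales:

- $\|\mathbf k\|^2/\Lambda$, from imperfect blockade and retardation;
- $\bar\Delta\eta^2$, from saturation of $B$;
- $\Lambda\varepsilon\varepsilon'$, from interference between slow and fast decay channels.

Appendix B shows that each occurs as an actual frequency error of Eq. (10).

### B. Limit of weak dressing

Let $f=0$ and $\|\mathbf X\|\le1$. Start from $\rho(0)=\varrho(0)\otimes|g\rangle\langle g|$, where $|g\rangle$ is the ground state of $B$. Let $\rho^{\rm eff}(t)$ evolve from $\varrho(0)$ under the equation of Ref. [2], which has $\mathbf K^{\rm eff}$ in place of $\mathbf k$.

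Each of $1-\sqrt{Z_c}$, $1-\sqrt{Z_A}$ and $|w|$ is at most $\|\mathbf X\|^2/2$. Therefore $\|\mathbf T-\mathbf 1\|\le\|\mathbf X\|^2$ and $\|\mathbf k-\mathbf K^{\rm eff}\|\le2\|\mathbf X\|^2\|\mathbf K^{\rm eff}\|$. Acting on $\varrho$, the two effective generators differ by at most $4n\|\mathbf k-\mathbf K^{\rm eff}\|\sqrt{1-P_0}$ in trace norm.

The isometry $\mathbf E$ differs from the bare embedding by at most $2\|\mathbf X\|$. Telescoping its tensor powers gives $\|J_0v-v\otimes|g\rangle\|\le2n\|\mathbf X\|$. Under the hypotheses of the main result, we conclude that

$$
\|\mathrm{Tr}_B\rho(t)-\rho^{\rm eff}(t)\|_1\le8n\|\mathbf X\|+31\varepsilon+\big(r+8n\|\mathbf X\|^2\|\mathbf K^{\rm eff}\|\big)t_*. \tag{27}
$$

The equation of Ref. [2] is thus the weak-dressing limit of Eq. (10). The two additional terms in Eq. (27), which require $\|\mathbf X\|\ll1$, are absent from Eq. (25).

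## III. Discussion of the renormalized parameters

### A. Achievable coupling strength

For a single emitter $B$, Ref. [2] found $|g_A^{\rm eff}-g_A|\ll|g_B|$ within its range of validity. At strong dressing a different limit applies. When $K_{11}^{\rm eff}=0$, the coupling is $k_{12}=\sqrt{Z_cZ_A}\,(g_A+\vec G^{\rm T}\vec x)$. Equation (6) gives

$$
(Z_cZ_A)^{-1}=(1+\|\vec y\|^2)(1+\|\vec x\|^2)-|\vec y^{\,\dagger}\vec x|^2\ge1+\|\vec x\|^2.
$$

The Cauchy-Schwarz inequality then implies

$$
|k_{12}|\le\Big(g_A^2+\sum_jg_j^2\Big)^{1/2}. \tag{28}
$$

This value is approached within the range of the main result. Consider the lossless model with $\mathbf M=\Delta\mathbf 1$, $V_j=-\Delta$, $g_A=g_j=g$, $\Delta_A=N\Delta$ and $\Delta_c=Ng^2/\Delta$. Then

$$
k_{12}=\frac{(N+1)\,g}{\sqrt{N+1+Ng^2/\Delta^2}}.
$$

For $g/\Delta\to0$ at fixed $N$ and $n$, we have $k_{12}/g\to\sqrt{N+1}$, while $\varepsilon=O(g/\Delta)$ and $r=O(g^2/\Delta)$. The error over any fixed number of Rabi periods therefore vanishes. The model realizes the full collective coupling together with the anharmonic ladder of a single two-level system.

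### B. Large ensembles

Consider a sequence of ensembles for which $\delta^{-1}$, $\bar\Delta$, $\chi$ and $\|\vec x\|$ stay bounded. Suppose that $\max_j|y_j|$, $\|\mathbf k\|$ and $q$ are $O(N^{-1/2})$. This scaling permits a fixed collective cavity coupling, with both dressed modes keeping a finite weight on $B$.

At fixed $n$, Eqs. (14) and (18) give $\varepsilon,\varepsilon'=O(N^{-1/2})$ and $r=O(1/N)$. For undriven dressed states,

$$
\mathcal E(t)=O(N^{-1/2})\qquad\text{for }t=O(\sqrt N),
$$

which is the time scale of the effective dynamics. Now start from the vacuum with a drive satisfying $f_0=O(\gamma_-)$ and $\dot f=O(1/N)$. Choosing $n=\lceil\ln N\rceil$ gives $\mathcal E(t)=O(N^{-1/2}\ln^3N)$ on the same time scale.

As an example, let the cavity and all emitters have the same bare frequency $\omega$. Let $g_A=0$ and $g_j=g_B=\Delta/\sqrt N$. The only dipole coupling is $\Omega_{1A}=\Delta$, between $A$ and one neighbor. For $\omega_0=\omega-\Delta$ and no losses,

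$$
\vec x=-\vec e_1,\qquad y_j=-\frac1{\sqrt N},\qquad K_{11}^{\rm eff}=K_{22}^{\rm eff}=0,\qquad K_{12}^{\rm eff}=-g_B,\qquad k_{12}=-\frac{g_B}{\sqrt{4-1/N}}.
$$

The scaling assumptions hold, and they still hold with independent decay rates of order $g_B$. The lower polariton and the lower dimer state form a Jaynes-Cummings system with coupling of magnitude $g_B/2$ for large $N$. Equation (3) overestimates this coupling by a factor of two in the present frame. In the frame $\omega_0=\omega_A$ of Ref. [2], the lossless matrix $\mathbf M$ vanishes and Eq. (3) is undefined.

### C. Failure of the eigenvalue criterion

The criterion of Refs. [1, 2] asks that the eigenvalues of $\mathbf M$ dominate all other scales. It misses the cooperative two-photon resonances of interacting emitters [15].

Take $N=2$, $\Delta_B=0$, $\Omega_{12}=\Omega$ and $g_1=g_2=g\ll\Omega$, with $A$ decoupled and no losses. The eigenvalues of $\mathbf M$ are $\pm\Omega$, so the criterion holds, and Eq. (3) predicts a constant photon number. Choose $\Delta_c=2g^2/\Omega$. Let $|{+}\rangle$ be the symmetric singly excited state of $B$. In the basis $|2,gg\rangle$, $|1,+\rangle$, $|0,ee\rangle$, the exact Hamiltonian is

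$$
\begin{pmatrix}2\Delta_c&2g&0\\2g&\Omega+\Delta_c&\sqrt2g\\0&\sqrt2g&0\end{pmatrix}.
$$

As $g/\Omega\to0$, degenerate perturbation theory reduces it on the two outer states to

$$
-\frac{g^2}{\Omega}\begin{pmatrix}0&2\sqrt2\\2\sqrt2&2\end{pmatrix}.
$$

At fixed $g^2t/\Omega$, the probability that both photons are absorbed tends to $\frac89\sin^2(3g^2t/\Omega)$. The error is of order one, however well the eigenvalue criterion is satisfied. It persists for decay rates much smaller than $g^2/\Omega$. Condition (4) excludes this example, since the numerical range of $\mathbf M$ is $[-\Omega,\Omega]$.

## IV. Conclusion & Outlook

We have eliminated an interacting ensemble of two-level emitters without expanding in its couplings to the target emitter or the cavity. The result is the Lindblad equation (10), with the parameters (9) and the error bound (25). It contains the equation of Ref. [2] as a limit and remains valid when the excitations reside largely on the ensemble.

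Several limitations remain. The numerical constants and the dependence on $n$ are not optimized. With a continuous drive the bound grows with time, so it does not establish convergence of stationary states. Condition (4) is sufficient, and we do not claim that it is necessary. Ensembles with weakly damped modes on both sides of $\omega_0$ need separate control of their multi-excitation resonances. Extensions to several target emitters and to dephasing would be useful for molecular systems.

## Appendix A: Population at the cutoff

Let $\varrho(0)$ be the vacuum and $\gamma_->0$. Write $(l)_m=l(l-1)\cdots(l-m+1)$ and $F_m=\sum_l(l)_mP_l$, so that $(l)_m-(l-1)_m=m(l-1)_{m-1}$.

In Eq. (10), the loss current from $l$ to $l-1$ excitations is at least $2\gamma_-lP_l$. The drive current between these sectors has modulus at most $2f_0\sqrt{lP_lP_{l-1}}$, because $\|\mathbf T\|\le1$. Summing over $l$ and applying the Cauchy-Schwarz inequality gives

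$$
\dot F_m\le-2m\gamma_-F_m+2mf_0\sqrt{F_mF_{m-1}}.
$$

Set $\bar n=(f_0/\gamma_-)^2$. If $F_{m-1}\le\bar n^{m-1}$ at all times, then $\dot F_m<0$ whenever $F_m>\bar n^m$. Since $F_0=1$ and $F_m(0)=0$ for $m\ge1$, induction yields $F_m\le\bar n^m$. On $\mathcal K_n$ we have $F_n=n!\,P_n$, and hence $P_n\le\bar n^n/n!$.

## Appendix B: Size of the neglected terms

We exhibit each of the three scales in Eq. (26) as a frequency error of Eq. (10). Parameters not listed are zero.

*Saturation.* Take $\mathbf M=\Delta\mathbf 1$, $\Delta_c=\Delta$ and $g_j=\Delta/\sqrt N$. Then $\mathbf k=0$ and $\eta^2=1/(4N)$. The exact energy of two lower polaritons is the Tavis-Cummings value [16]

$$
\Delta\Big(2-\sqrt{4-2/N}\Big)\ge\frac{\Delta}{2N}=2\bar\Delta\eta^2.
$$

*Blockade.* Take $\mathbf M=\Delta\mathbf 1$, $V_j=-\xi\Delta/\sqrt N$, $\Delta_A=\xi^2\Delta$ and a small $g_A>0$, with $N\ge2$. Then $Z_A=1/(1+\xi^2)$, $\eta=0$, and $\|\mathbf k\|=g\equiv\sqrt{Z_A}\,g_A$. On the symmetric states with two excited emitters, of types $AB$ and $BB$, the Hamiltonian is

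$$
\Delta\begin{pmatrix}1+\xi^2&-\xi\sqrt{2-2/N}\\-\xi\sqrt{2-2/N}&2\end{pmatrix}.
$$

The first diagonal entry of its inverse is $1/[\Delta(1+\xi^2/N)]$. The dressed state $|1,1\rangle$ couples to the $AB$ state with amplitude $g\xi$. The state $|2,0\rangle$ couples with amplitude $g_A\sqrt{2(1-Z_A)}$ to a state of energy $\Delta/Z_A$. For $g\to0$, the two slow levels are therefore

$$
\pm\sqrt2\,g-\frac{g^2}{\Delta}\Big[1-Z_A+\frac{\xi^2}{2(1+\xi^2/N)}\Big]+O(g^3).
$$

For $1\le\xi^2\le N$, the second-order shift has magnitude at least $\|\mathbf k\|^2/(8\Lambda)$. The factor $Z_A$ in $\Lambda$ thus cannot be dropped.

*Dissipative interference.* Take $N=n=1$, $\gamma_A=\gamma_B=\gamma_{1A}=\Delta$, $\Omega_{1A}=\zeta\Delta$ and $\Delta_A=2\zeta\Delta$, with $0<\zeta\ll1$ and $\theta=\pi/2$. Then $x=-1-i\zeta$, $K_{22}^{\rm eff}=-i\zeta^2\Delta$, $\varepsilon=\zeta^2$ and $\varepsilon'=\zeta$. Expanding the characteristic equation of the emitter block gives the slow eigenvalue

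$$
\frac{K^{\rm eff}_{22}}{1+x^2}+O(\Delta\zeta^4)=k_{22}-\tfrac12\Delta\zeta^3+O(\Delta\zeta^4).
$$

Since $\Lambda=\Delta/(2+\zeta^2)$, the frequency error is $\Lambda\varepsilon\varepsilon'$ to leading order.
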